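\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\dist}{dist}

\title[Common cyclic vectors]{On common cyclic vectors for cosubnormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $S$ is a pure subnormal operator on a separable Hilbert space, then one vector is cyclic for the adjoints of all the pure operators in the weak$^*$ closed algebra generated by $S$. This answers a question of Feldman. Such vectors form a residual set, and they can be chosen to serve also for all functions analytic near the spectrum of $S$. The proof combines the Hahn--Banach characterization of convex-cyclicity with a planar measure for which every locally non-constant analytic function is one-to-one almost everywhere. We also show that the result fails for the commutant of $S$.
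\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a non-zero separable complex Hilbert space and $L(H)$ is the algebra of bounded operators on $H$. For $T\in L(H)$ and $x\in H$ put $\Orb(T,x)=\{T^nx:n\ge0\}$. The vector $x$ is \emph{cyclic} for $T$ if this set has dense linear span, and \emph{convex-cyclic} \cite{Rezaei} if its convex hull $\co(\Orb(T,x))$ is dense. A \emph{common cyclic vector} for a family of operators is a vector that is cyclic for each member of the family.

An operator $S\in L(H)$ is \emph{subnormal} if it is the restriction of a normal operator to an invariant subspace, and then $S^*$ is called \emph{cosubnormal}. An operator is \emph{pure} if it has no non-zero reducing subspace on which it is normal. We write $P^\infty(S)$ for the weak$^*$ closure in $L(H)$ of the polynomials in $S$. When $S$ is subnormal, so is every member of $P^\infty(S)$.

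For the unilateral shift, $P^\infty(S)$ consists of the multiplication operators $M_\varphi$ on the Hardy space $H^2$, with $\varphi\in H^\infty(\D)$. Wogen \cite{Wogen} proved in 1978 that the operators $M_\varphi^*$, with $\varphi$ non-constant, have a common cyclic vector. Chan \cite{Chan} extended this to other spaces, and Bourdon and Shapiro \cite{BS} proved it for the multipliers of any Hilbert space of analytic functions on a domain. In these settings the reproducing kernels are a spanning family of eigenvectors for all the adjoints at once.

For a general pure subnormal operator $S$, the eigenvectors of $S^*$ need not span. Deddens and Wogen \cite{DW} asked whether the single operator $S^*$ must be cyclic. After partial results in \cite{CR} and \cite{Wogen}, Feldman \cite{Feldman} proved that it is; see \cite{CF} for a survey. Thus every pure member of $P^\infty(S)$ has a cyclic adjoint, and Feldman asked whether the cyclic vector can be chosen independently of the member.

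\begin{question}[Feldman \cite{FeldmanQ}]\label{q1}
If $S$ is a pure subnormal operator, do the adjoints of the pure operators in $P^\infty(S)$ have a common cyclic vector?
\end{question}

The family is uncountable, so cyclicity of its members does not decide the matter. Indeed, Ross and Wogen \cite{RW} showed that the cyclic multiplication operators on $L^2(\mu)$ have no common cyclic vector when $\mu$ is a continuous measure.

If the spectrum $\sigma(S)$ has holes, then $P^\infty(S)$ may not contain the rational functions of $S$. So we also consider two other families.

\begin{question}\label{q2}
Is there a common cyclic vector for the adjoints of the pure operators $\varphi(S)$, where $\varphi$ is analytic near $\sigma(S)$?
\end{question}

\begin{question}\label{q3}
Is there one for the adjoints of all the pure subnormal operators that commute with $S$?
\end{question}

We answer Questions \ref{q1} and \ref{q2} affirmatively, with no assumption on the spectrum or the multiplicity of $S$ (Theorem \ref{main}). The answer to Question \ref{q3} is negative.

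Our Hahn--Banach step comes from the paper of Berm\'udez, Bonilla and Feldman \cite{BBF}. They characterize convex-cyclic vectors by means of the Hahn--Banach theorem, and in \cite[Section 6]{BBF} they transfer convex-cyclicity from a diagonal operator with distinct eigenvalues through a map with dense range. (Conjugate pairs of eigenvalues must also be excluded; see \cite{FM}.) The role of the eigenvalues is played here by a measure $\nu$ whose points remain distinct and non-conjugate, almost everywhere, under every locally non-constant analytic function. The Hahn--Banach argument then applies to all symbols at the same time. It produces common convex-cyclic vectors, and cyclicity follows by adding a constant to the symbol. The plan of intertwining $S$ with a scalar multiplication operator by a one-to-one map is taken from \cite{Feldman}, although we do not use the theorem proved there.

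Section 2 contains the Hahn--Banach argument and a uniqueness result for moments. In Section 3 we construct $\nu$. In Section 4 we give a criterion for a family of operators to have common convex-cyclic vectors. In Section 5 we apply it to subnormal operators and answer the three questions. Section 6 lists some open problems.

\section{The Hahn--Banach characterization and one-sided moment bounds}

Inner products are linear in the first variable. On a Hilbert space, the characterization in \cite[Corollary 2.2]{BBF} says that $x$ is convex-cyclic for $T$ if and only if $\sup_n\re\langle h,T^nx\rangle=\infty$ for every $h\neq0$. We need the version for one target vector, which has the same proof.

\begin{proposition}\label{HB}
Let $T\in L(H)$ and $x,y\in H$. Suppose that
$$
\re\langle h,y\rangle\le\sup_{n\ge0}\re\langle h,T^nx\rangle
$$
for every $h\in H$ for which the supremum is finite. Then $y$ is in the closure of $\co(\Orb(T,x))$.
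\end{proposition}

\begin{proof}
Otherwise a continuous real-linear functional strictly separates $y$ from that closed convex set. Every such functional has the form $\re\langle h,\cdot\rangle$.
\end{proof}

To use this we must understand measures whose moments have real parts bounded above. Put
$$
\Omega=\C\setminus\big(\overline{\D}\cup[0,\infty)\big).
$$
We use the following classical facts. See \cite[Chapters II and IV]{HW} for (F1) and (F2), and \cite[Chapter II]{Gamelin} for (F3).
\begin{itemize}
\item[(F1)] A compact planar set that is a countable union of compact totally disconnected sets is totally disconnected.
\item[(F2)] If $U\subseteq\C$ is open and connected and $L$ is compact and totally disconnected, then $U\setminus L$ is connected.
\item[(F3)] (Lavrentiev) If a compact set $L\subset\C$ has empty interior and connected complement, then the polynomials are dense in $C(L)$.
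\item[(F4)] (Pringsheim) A power series with non-negative coefficients and radius of convergence $R\in(0,\infty)$ has a singularity at $R$.
\end{itemize}

The next result is the dual form of an approximation theorem for convex combinations of monomials. For earlier results of this kind see \cite{NW} and \cite{FM}.

\begin{proposition}\label{moments}
Let $\eta$ be a complex Borel measure on a compact totally disconnected set $L\subset\Omega$, and suppose that
$$
\sup_{n\ge0}\re\int z^n\,d\eta<\infty .
$$
Then $\re\int u\,d\eta=0$ for every continuous $u:\C\to\C$ that satisfies $u(\bar z)=\overline{u(z)}$.
\end{proposition}

\begin{proof}
For $B\subseteq\C$ write $B^*=\{\bar z:z\in B\}$, and define
$$
\rho(B)=\tfrac12\big(\eta(B)+\overline{\eta(B^*)}\big).
$$
This measure is carried by $L'=L\cup L^*$, a compact subset of $\Omega$ which is totally disconnected by (F1). For $u$ as in the statement, $\int u\,d\rho=\re\int u\,d\eta$. So it suffices to show that $\rho=0$.

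The moments $a_n=\int z^n\,d\rho$ are real and bounded above, say by $c$. The set $Z=\{1/z:z\in L'\}$ is a compact totally disconnected subset of $\D$ that misses $[0,1)$. The function
$$
F(t)=\int\frac{d\rho(z)}{1-tz}
$$
is analytic on $\C\setminus Z$, tends to $0$ at infinity, and equals $\sum a_nt^n$ near $0$.

Let $R>0$ be the radius of convergence of $\sum(c-a_n)t^n$. By (F2), the sum of this series equals $c/(1-t)-F(t)$ on $\{|t|<\min(R,1)\}\setminus Z$. If $R<1$, then this last function is analytic near $t=R$, contrary to (F4). Hence $R\ge1$. Thus $\sum a_nt^n$ converges on $\D$ and agrees with $F$ on $\D\setminus Z$, so $F$ extends to an entire function. By Liouville's theorem $F=0$. All the $a_n$ are therefore zero, and $\rho=0$ by (F2) and (F3).
\end{proof}

\section{A measure for which analytic functions are one-to-one}

Let $B(z,r)$ denote the closed disk with center $z$ and radius $r$. The \emph{local dimension} of a finite positive Borel measure $\rho$ on $\C$ at $z$ is
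$$
d_\rho(z)=\lim_{r\to0}\frac{\log\rho(B(z,r))}{\log r},
$$
when the limit exists. If $\rho'\ll\rho$ are two such measures, then by the differentiation theorem \cite[Theorem 2.12]{Mattila} the ratio $\rho'(B(z,r))/\rho(B(z,r))$ has a limit in $(0,\infty)$ for $\rho'$-almost every $z$. Consequently
\begin{equation}\label{ac}
d_\rho(z)=d_{\rho'}(z)\quad\text{for $\rho'$-almost every $z$ at which $d_{\rho'}(z)$ exists.}
\end{equation}

Measures whose local dimension varies from point to point were studied by Cutler \cite{Cutler}. We construct one for which the local dimension determines the point. Since bi-Lipschitz maps preserve local dimension, a point can then be recovered from its image under an analytic function. Properties (1) and (2) below will let us restrict Cauchy transforms to this measure without losing information.

\begin{theorem}\label{measure}
Let $Q\subset\C$ be a closed square and let $\alpha$ be normalized area measure on $Q$. There are Borel probability measures $\nu_1,\nu_2,\ldots$ on $Q$ with the following properties, where $\nu=\sum_{j\ge1}2^{-j}\nu_j$.
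\begin{enumerate}
\item There is a constant $c$ with $\nu_j(B(z,r))\le c\,r^{13/10}$ for all $j$, $z$ and $r>0$.
\item $\int g\,d\nu_j\to\int g\,d\alpha$ for every $g\in C(Q)$.
\item There are pairwise disjoint Borel sets $X_j$ with $\nu_j(X_j)=1$ such that $d_\nu$ exists and is one-to-one on $X=\bigcup_jX_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $Q$ is the unit square. Label the four quarters of each dyadic square by $0,1,2,3$. A sequence $\omega=(\omega_1,\omega_2,\ldots)$ in $\Sigma=\{0,1,2,3\}^{\mathbb N}$ then determines nested closed dyadic squares $Q_n(\omega)$ of side $2^{-n}$. Let $\kappa(\omega)$ be their common point. The map $\kappa:\Sigma\to Q$ is continuous. Cylinders of length $n$ in $\Sigma$ correspond to dyadic squares of side $2^{-n}$.

Fix $j\ge1$ and define, for $n\ge0$,
$$
\tau_{j,n}(\omega)=5^{-j}\Big(1+\sum_{i=1}^n\omega_i5^{-i}\Big),\qquad
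\tau_j(\omega)=\lim_{n\to\infty}\tau_{j,n}(\omega).
$$
These numbers lie in $[5^{-j},\frac74 5^{-j}]$, so they are at most $7/20$. These intervals are pairwise disjoint, and base $5$ expansions that omit the digit $4$ are unique. Hence
\begin{equation}\label{inj}
(j,\omega)\mapsto\tau_j(\omega)\quad\text{is one-to-one.}
\end{equation}
Put $t_0=0$ and
$$
t_n(\omega)=\big\lfloor\tau_{j,0}(\omega)+\cdots+\tau_{j,n-1}(\omega)\big\rfloor\qquad(n\ge1).
$$
Then $t_n$ depends only on $\omega_1,\ldots,\omega_{n-1}$, and
$$
t_n-t_{n-1}\in\{0,1\},\qquad t_n\le\frac{7n}{20},\qquad\frac{t_n(\omega)}{n}\to\tau_j(\omega).
$$

Define a probability measure $P_j$ on $\Sigma$ by choosing the digits in succession. Given $\omega_1,\ldots,\omega_{n-1}$, the digit $\omega_n$ is uniformly distributed if $t_n=t_{n-1}$, and is $0$ otherwise. Let $\nu_j$ be the image of $P_j$ under $\kappa$. Write $p_n(\omega)$ for the $P_j$-measure of the cylinder of length $n$ that contains $\omega$. Either $p_n(\omega)=0$ or
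\begin{equation}\label{pn}
p_n(\omega)=4^{-(n-t_n(\omega))},
\end{equation}
and for $P_j$-almost every $\omega$ the second alternative holds for all $n$.

If $n\ge0$ and $2^{-n-1}<r\le2^{-n}$, then $B(z,r)$ meets at most $16$ dyadic squares of side $2^{-n}$. So
$$
\nu_j(B(z,r))\le16\cdot4^{-13n/20}\le16\,(2r)^{13/10}.
$$
The resulting bound is trivial for $r>1$, and (1) follows. For fixed $n$ and large $j$ we have $t_n\equiv0$, so every cylinder of length $n$ has $P_j$-measure $4^{-n}$. This gives (2), by uniform continuity of $g$.

To prove (3), let $q_n(\omega)$ be the total $P_j$-measure of the cylinders of length $n$ whose squares are within distance $2^{-n}$ of $Q_n(\omega)$. Then
$$
p_{n+1}(\omega)\le\nu_j\big(B(\kappa(\omega),2^{-n})\big)\le q_n(\omega).
$$
The function $q_n$ is constant on cylinders of length $n$. The sum of its values over these cylinders is at most $25$, since each cylinder is counted at most $25$ times. Therefore $P_j\{q_n>n^2p_n\}\le25/n^2$. By the Borel--Cantelli lemma, almost every $\omega$ satisfies $q_n(\omega)\le n^2p_n(\omega)$ for all large $n$. Together with \eqref{pn} this shows that $d_{\nu_j}(\kappa(\omega))=2-2\tau_j(\omega)$ almost everywhere.

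By \eqref{ac} and inner regularity, there is a $\sigma$-compact set $\Sigma_j\subseteq\Sigma$ with $P_j(\Sigma_j)=1$ and
$$
d_\nu(\kappa(\omega))=2-2\tau_j(\omega)\qquad(\omega\in\Sigma_j).
$$
The sets $X_j=\kappa(\Sigma_j)$ are $\sigma$-compact, and $\nu_j(X_j)=1$. By \eqref{inj} they are pairwise disjoint and $d_\nu$ is one-to-one on their union.
\end{proof}

From now on, whenever a bounded open set $G$ is given, we fix a square $Q\supseteq G$ and take $\nu_j$, $\nu$, $X_j$ and $X$ from Theorem \ref{measure}. A Lipschitz image of a bounded subset of $\R$ can be covered by $O(1/r)$ disks of radius $r$, so it is $\nu$-null by (1). In particular, points and lines are $\nu$-null.

If $\varphi$ is analytic on $G$, let $G_\varphi$ be the union of the components of $G$ on which $\varphi$ is not constant.

\begin{proposition}\label{oneone}
Let $\varphi$ be analytic on a bounded open set $G$, and put $\psi=\re\varphi+i\,|\im\varphi|$. There is a Borel set $Y\subseteq G$ with $\nu(G\setminus Y)=0$ such that, for every $z\in Y\cap G_\varphi$,
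$$
\im\varphi(z)\ne0\qquad\text{and}\qquad\psi(w)\ne\psi(z)\ \text{ for all }w\in Y\setminus\{z\}.
$$
\end{proposition}

\begin{proof}
The zeros of $\varphi'$ in $G_\varphi$ form a countable set. The rest of $G_\varphi$ is a countable union of open disks on which $\varphi$ is bi-Lipschitz. In each of them, the set where $\varphi$ is real is a Lipschitz image of a bounded subset of $\R$. Hence the open set
$$
G'=\{z\in G_\varphi:\varphi'(z)\ne0,\ \im\varphi(z)\neq0\}
$$
has full $\nu$-measure in $G_\varphi$. It is a countable union of open disks $U$ on each of which $\psi$ equals $\varphi$ or $\bar\varphi$ and is bi-Lipschitz.

Let $\rho$ and $\rho_U$ be the images of $\nu|G'$ and $\nu|U$ under $\psi$. If $b$ is a bi-Lipschitz constant for $\psi$ on $U$, then for $z\in U$ and small $r$,
$$
\nu(B(z,r/b))\le\rho_U(B(\psi(z),r))\le\nu(B(z,br)).
$$
Thus $d_{\rho_U}(\psi(z))=d_\nu(z)$ for $z\in U\cap X$. Since $\rho_U\le\rho$, it follows from \eqref{ac} that
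$$
d_\rho(\psi(z))=d_\nu(z)
$$
for $\nu$-almost every $z\in U$. The measure $\rho$ does not depend on $U$, so this identity holds on a Borel set $Y'\subseteq G'\cap X$ of full measure in $G_\varphi$. As $d_\nu$ is one-to-one on $X$, the map $\psi$ is one-to-one on $Y'$.

Finally, $\psi(G\setminus G_\varphi)$ is countable. Delete from $Y'$ the countably many points that $\psi$ maps into this set, and let $Y$ be the union of what remains with $G\setminus G_\varphi$.
\end{proof}

Combining this with Proposition \ref{moments} gives the statement needed for the Hahn--Banach argument.

\begin{corollary}\label{unique}
Let $\varphi$ be analytic on a bounded open set $G$, and let $K\subset G$ be compact and totally disconnected, with $\varphi(K)\subset\Omega$. If $f\in L^1(\nu|G)$ vanishes off $K$ and
$$
\sup_{n\ge0}\re\int_G\varphi^nf\,d\nu<\infty,
$$
then $\re\int_G f\,d\nu=0$, and $f=0$ $\nu$-almost everywhere on $G_\varphi$.
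\end{corollary}

\begin{proof}
The image under $\varphi$ of $\{\varphi'=0\}$ is countable. The set $\{\varphi'\ne0\}$ is a countable union of closed disks on which $\varphi$ is one-to-one. So the compact set $\varphi(K)$ is a countable union of points and of homeomorphic images of compact subsets of $K$. By (F1) it is totally disconnected.

Apply Proposition \ref{moments} to the image of $f\nu$ under $\varphi$. We get
$$
\re\int_G(u\circ\varphi)f\,d\nu=0
$$
whenever $u$ is continuous and $u(\bar\zeta)=\overline{u(\zeta)}$. The choice $u=1$ gives the first assertion. Next let $v:\C\to\R$ be continuous, and take in turn
$$
u(\zeta)=v(\re\zeta+i|\im\zeta|),\qquad u(\zeta)=i\,(\im\zeta)\,v(\re\zeta+i|\im\zeta|).
$$
With $\psi$ and $Y$ as in Proposition \ref{oneone}, we find that the two real measures $(\re f)\,\nu$ and $(\im\varphi)(\im f)\,\nu$ have image zero under $\psi$.

If $F\subseteq Y\cap G_\varphi$ is compact, then $\psi(F)$ is compact and $\psi^{-1}(\psi(F))\cap Y=F$. So both measures give $F$ mass zero. By regularity, both densities vanish almost everywhere on $Y\cap G_\varphi$. Since $\im\varphi\neq0$ on this set, $f$ vanishes almost everywhere on it.
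\end{proof}

\section{A criterion for common convex-cyclic vectors}

The following compactness argument is standard in the study of common hypercyclic vectors; see \cite[Chapter 7]{BM}.

\begin{proposition}\label{open}
Let $\Lambda$ be a compact metric space and let $\lambda\mapsto T_\lambda\in L(H)$ be bounded and strongly continuous. For $y\in H$ and $\varepsilon>0$, the set
$$
\big\{x\in H:\dist\big(y,\co(\Orb(T_\lambda,x))\big)<\varepsilon\text{ for all }\lambda\in\Lambda\big\}
$$
is open.
\end{proposition}

\begin{proof}
For each polynomial $p$, the map $(\lambda,x)\mapsto p(T_\lambda)x$ is continuous. Hence the pairs $(\lambda,x)$ that satisfy the inequality form an open subset $W$ of $\Lambda\times H$. Since $\Lambda$ is compact, $\{x:\Lambda\times\{x\}\subseteq W\}$ is open.
\end{proof}

\begin{theorem}\label{criterion}
Let $G$ be a bounded open set and let $\varphi\mapsto A_\varphi$ be a bounded unital homomorphism from $H^\infty(G)$ to $L(H)$. Suppose that there is a bounded one-to-one linear map $J:H\to L^1(\nu|G)$ such that
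$$
JA_\varphi h=\varphi\,Jh\qquad(\varphi\in H^\infty(G),\ h\in H).
$$
Then there is a dense $G_\delta$ set of vectors $x\in H$ such that, for every $\varphi\in H^\infty(G)$ that is non-constant on each component of $G$,
\begin{enumerate}
\item $x$ is convex-cyclic for $A_\varphi^*$ if the closure of $\varphi(G)$ lies in $\Omega$;
\item $x$ is cyclic for $A_\varphi^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Remove from $G$ all points whose real or imaginary part is rational. What remains is totally disconnected and has full $\nu$-measure in $G$. So there are compact totally disconnected sets $K_1\subseteq K_2\subseteq\cdots\subset G$ whose union has full measure in $G$. Let $\mathcal D_l$ be the space of bounded Borel functions on $G$ that vanish off $K_l$, and let $\mathcal D=\bigcup_l\mathcal D_l$.

Define a conjugate-linear map $V:\mathcal D\to H$ by
$$
\langle h,Vg\rangle=\int_G(Jh)\,g\,d\nu\qquad(h\in H).
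$$
Then
\begin{equation}\label{V}
\|Vg\|\le\|J\|\,\|g\|_\infty,\qquad A_\varphi^*Vg=V(\varphi g).
\end{equation}
If $h$ is orthogonal to the subspace $V\mathcal D$, then $Jh=0$ and so $h=0$. Thus $V\mathcal D$ is dense.

Suppose that a bounded sequence $(\varphi_n)$ in $H^\infty(G)$ converges to $\varphi$ uniformly on compact sets. By \eqref{V}, $A_{\varphi_n}^*\to A_\varphi^*$ pointwise on $V\mathcal D$. These operators are uniformly bounded, so the convergence holds pointwise on $H$.

In each component $D$ of $G$ fix a closed disk $\Delta_D$ of positive radius. For $l,m\ge1$ let $\Lambda_{l,m}$ be the set of all $\varphi\in H^\infty(G)$ such that
$$
\|\varphi\|_\infty\le m,\qquad\dist(\varphi(G),\C\setminus\Omega)\ge\frac1m,\qquad\max_{\Delta_D}|\varphi'|\ge\frac1m,
$$
where the last condition is imposed for the finitely many components $D$ that meet $K_l$. By Montel's theorem, $\Lambda_{l,m}$ is a compact metrizable space under uniform convergence on compact sets. We have just seen that $\varphi\mapsto A_\varphi^*$ is strongly continuous on it.

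Let $\mathcal Y_l$ be a countable dense subset of $V\mathcal D_l$. For $y\in\mathcal Y_l$ and an integer $s\ge1$, the set
$$
O_{l,m,y,s}=\big\{x:\dist\big(y,\co(\Orb(A_\varphi^*,x))\big)<1/s\text{ for all }\varphi\in\Lambda_{l,m}\big\}
$$
is open by Proposition \ref{open}.

We claim that $O_{l,m,y,s}$ contains $x=Vg$ whenever $g\in\mathcal D$ has no zeros on $K_l$. Let $\varphi\in\Lambda_{l,m}$, and let $h\in H$ be such that
$$
\sup_{n\ge0}\re\langle h,(A_\varphi^*)^nx\rangle=\sup_{n\ge0}\re\int_G\varphi^n\,g\,Jh\,d\nu
$$
is finite. The function $f=g\,Jh$ vanishes off some $K_{l'}$, so Corollary \ref{unique} applies to it. It gives $\re\langle h,x\rangle=0$ and $g\,Jh=0$ almost everywhere on $G_\varphi$. Since $K_l\subseteq G_\varphi$ and $g$ has no zeros on $K_l$, we have $Jh=0$ almost everywhere on $K_l$. But $y\in V\mathcal D_l$, so
$$
\re\langle h,y\rangle=0=\re\langle h,x\rangle\le\sup_{n\ge0}\re\langle h,(A_\varphi^*)^nx\rangle .
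$$
By Proposition \ref{HB}, $y$ is in the closure of $\co(\Orb(A_\varphi^*,x))$. This proves the claim.

Every function in $\mathcal D$ is a uniform limit of functions in $\mathcal D$ with no zeros on $K_l$. So by \eqref{V} and the claim, each $O_{l,m,y,s}$ is dense. By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$. Let $x$ belong to it, and let $\varphi\in H^\infty(G)$ be non-constant on each component.

If the closure of $\varphi(G)$ lies in $\Omega$, then for every $l$ there is an $m$ with $\varphi\in\Lambda_{l,m}$. Hence the closure of $\co(\Orb(A_\varphi^*,x))$ contains the dense set $\bigcup_l\mathcal Y_l$. This proves (1).

In general, put $a=\|\varphi\|_\infty+2$. The function $\varphi-a$ takes its values in $\{\re\zeta\le-2\}\subset\Omega$. By (1), $x$ is convex-cyclic, hence cyclic, for $A_\varphi^*-aI$. A polynomial in this operator is a polynomial in $A_\varphi^*$, and (2) follows.
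\end{proof}

\section{Pure subnormal operators}

Let $S\in L(H)$ be a pure subnormal operator. Let $N$ be its minimal normal extension, acting on the separable space $\mathcal K\supseteq H$, and put $H^\perp=\mathcal K\ominus H$. Let $E$ be the spectral measure of $N$ and $\mu$ a scalar-valued spectral measure. We write $P^\infty(\mu)$ for the weak$^*$ closure of the polynomials in $L^\infty(\mu)$.

Recall that $\sigma(N)\subseteq\sigma(S)$. Recall also that the eigenspaces of a subnormal operator reduce it, so a pure subnormal operator has no eigenvalues. We need two structure theorems. All of these facts can be found in \cite{Conway}.

\begin{theorem}[Conway and Olin \cite{CO}]\label{CO}
The map $f\mapsto f(N)|H$ is an isometric algebra isomorphism of $P^\infty(\mu)$ onto $P^\infty(S)$.
\end{theorem}

\begin{theorem}[Sarason \cite{Sarason}]\label{Sarason}
There are a Borel set $B$ and a bounded open set $W_0$ with simply connected components such that
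$$
P^\infty(\mu)=L^\infty(\mu|B)\oplus P^\infty(\mu|\C\setminus B),
$$
and the identity map on polynomials extends to an isometric algebra isomorphism and weak$^*$ homeomorphism of the second summand onto $H^\infty(W_0)$.
\end{theorem}

Here $H^\infty(W_0)$ carries the weak$^*$ topology of $L^\infty$ of area measure on $W_0$. Evaluations at points of $W_0$ are weak$^*$ continuous, and bounded pointwise convergent sequences converge weak$^*$.

In our case $\mu(B)=0$. Indeed, $1_B$, $z1_B$ and $\bar z1_B$ belong to $P^\infty(\mu)$, so $E(B)H$ is a closed subspace of $H$ that reduces $N$. It is zero because $S$ is pure, and then $1_B=0$ in $L^\infty(\mu)$ by Theorem \ref{CO}.

We shall treat two functional calculi together. In each, a function $\varphi\in H^\infty(G)$ determines an element $\tilde\varphi$ of $L^\infty(\mu)$.
\begin{itemize}
\item[(a)] $G=W_0$, and $\tilde\varphi\in P^\infty(\mu)$ corresponds to $\varphi$ under Theorem \ref{Sarason}.
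\item[(b)] $G=W_n=\{z:\dist(z,\sigma(S))<1/n\}$ for some $n\ge1$, and $\tilde\varphi=\varphi|\sigma(N)$.
\end{itemize}
In both cases $\varphi(S)=\tilde\varphi(N)|H$ defines a contractive unital homomorphism from $H^\infty(G)$ to $L(H)$. In case (a) its range is $P^\infty(S)$. In case (b) it is the Riesz functional calculus, because $(N-\lambda)^{-1}|H=(S-\lambda)^{-1}$ for $\lambda\notin\sigma(S)$.

For $h\in H$ and $k\in H^\perp$ let $\mu_{h,k}=\langle E(\cdot)h,k\rangle$. This measure is absolutely continuous with respect to $\mu$, has total variation at most $\|h\|\|k\|$, and annihilates every $\tilde\varphi$. Its Cauchy transform
$$
C_{h,k}(z)=\int\frac{d\mu_{h,k}(\zeta)}{\zeta-z}
$$
is defined at those $z$ for which $\int|\zeta-z|^{-1}\,d|\mu_{h,k}|(\zeta)<\infty$. Since $\mu_{\varphi(S)h,k}=\tilde\varphi\,\mu_{h,k}$, the transform $C_{\varphi(S)h,k}$ is defined wherever $C_{h,k}$ is. The next proposition is a familiar argument from rational approximation.

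\begin{proposition}\label{cauchy}
Let $G$ be as in {\rm(a)} or {\rm(b)}, and suppose that $C_{h,k}(z)$ is defined.
\begin{enumerate}
\item If $z\in G$, then $C_{\varphi(S)h,k}(z)=\varphi(z)C_{h,k}(z)$ for all $\varphi\in H^\infty(G)$.
\item If $z\notin G$, then $C_{h,k}(z)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (b), if $z\in G$, then $(\varphi(\zeta)-\varphi(z))/(\zeta-z)$ belongs to $H^\infty(G)$. It is therefore annihilated by $\mu_{h,k}$, which gives (1). If $z\notin G$, then $C_{h,k}(z)=\langle(S-z)^{-1}h,k\rangle=0$.

In case (a), the functional
$$
\ell(\varphi)=C_{\varphi(S)h,k}(z)=\int\frac{\tilde\varphi(\zeta)}{\zeta-z}\,d\mu_{h,k}(\zeta)
$$
is weak$^*$ continuous on $H^\infty(G)$. For a polynomial $p$, the difference quotient above is a polynomial, so $\ell(p)=p(z)C_{h,k}(z)$. The polynomials are weak$^*$ dense in $H^\infty(G)$, and (1) follows.

Suppose that $z\notin G$ and $C_{h,k}(z)\ne0$, and put $\chi=\ell/C_{h,k}(z)$. Then $\chi$ is multiplicative on polynomials. Since multiplication is separately weak$^*$ continuous, $\chi$ is multiplicative on $H^\infty(G)$. The components of $G$ are simply connected, so there is an analytic branch of $\log(\zeta-z)$ on $G$. The functions $u_n(\zeta)=\exp(\frac1n\log(\zeta-z))$ are uniformly bounded and tend to $1$ pointwise on $G$. Hence $\chi(u_n)\to1$. But $\chi(u_n)^n=\chi(\zeta-z)=0$, a contradiction.
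\end{proof}

\begin{proposition}\label{embed}
Let $G$ be as in {\rm(a)} or {\rm(b)}. There is a bounded one-to-one linear map $J:H\to L^1(\nu|G)$ such that $J\varphi(S)h=\varphi\,Jh$ for all $\varphi\in H^\infty(G)$ and $h\in H$.
\end{proposition}

\begin{proof}
Summing the estimate in Theorem \ref{measure}(1) over dyadic annuli, we find a constant $c_1$ such that
\begin{equation}\label{potential}
\int_{B(\zeta,\delta)}\frac{d\nu_j(z)}{|\zeta-z|}\le c_1\delta^{3/10}\qquad(j\ge1,\ \zeta\in\C,\ 0<\delta\le1).
\end{equation}
After enlarging $c_1$, the same holds for $\alpha$. In particular $\int|\zeta-z|^{-1}d\nu_j(z)\le c_1+1$. By Fubini's theorem, $C_{h,k}$ is defined $\nu_j$-almost everywhere and
$$
\int|C_{h,k}|\,d\nu_j\le(c_1+1)\|h\|\|k\|.
$$
Likewise, $C_{h,k}$ is defined almost everywhere and is locally integrable with respect to area.

Fix a countable dense subset $\mathcal E$ of the unit ball of $H^\perp$. Let $(k_j)$ be a sequence in $\mathcal E$ in which each element of $\mathcal E$ occurs infinitely often. Define
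$$
Jh=C_{h,k_j}\quad\text{on }X_j\cap G\qquad(j\ge1).
$$
The sets $X_j$ are disjoint, their union carries $\nu$, and $\nu|X_j=2^{-j}\nu_j$. So $J$ is a linear map into $L^1(\nu|G)$ with $\|J\|\le c_1+1$. The intertwining relation follows from Proposition \ref{cauchy}(1).

Suppose that $Jh=0$. Let $k\in\mathcal E$, and let $g$ be continuous with compact support in $G$. Put
$$
U_j(\zeta)=\int\frac{g(z)}{\zeta-z}\,d\nu_j(z),\qquad U(\zeta)=\int\frac{g(z)}{\zeta-z}\,d\alpha(z).
$$
These functions are uniformly bounded. By \eqref{potential}, replacing $1/(\zeta-z)$ with the continuous kernel $(\bar\zeta-\bar z)/\max(|\zeta-z|,\delta)^2$ changes each of them by at most $c_1\delta^{3/10}\|g\|_\infty$. So Theorem \ref{measure}(2) shows that $U_j\to U$ pointwise. By Fubini's theorem and dominated convergence,
$$
\int g\,C_{h,k}\,d\nu_j=\int U_j\,d\mu_{h,k}\longrightarrow\int U\,d\mu_{h,k}=\int g\,C_{h,k}\,d\alpha .
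$$
The left side is zero for the infinitely many $j$ with $k_j=k$, so the right side is zero. As $g$ is arbitrary, $C_{h,k}=0$ almost everywhere on $G$ with respect to area. By Proposition \ref{cauchy}(2), the same is true on all of $\C$.

A compactly supported measure whose Cauchy transform vanishes almost everywhere is zero \cite[Section II.8]{Gamelin}. Hence $\mu_{h,k}=0$ for all $k\in\mathcal E$. It follows that $N^{*m}N^nh$ is orthogonal to $H^\perp$ for all $m,n\ge0$. The closed span of these vectors lies in $H$ and reduces $N$. So it reduces $S$, and $S$ is normal on it. Since $S$ is pure, $h=0$.
\end{proof}

We can now answer Questions \ref{q1} and \ref{q2}. Put
$$
\mathcal A(S)=P^\infty(S)\cup\{\varphi(S):\varphi\text{ is analytic near }\sigma(S)\}.
$$

\begin{theorem}\label{main}
Let $S$ be a pure subnormal operator on $H$. There is a dense $G_\delta$ set of vectors $x\in H$ such that, for every $A\in\mathcal A(S)$, the following are equivalent:
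\begin{enumerate}
\item $x$ is a cyclic vector for $A^*$;
\item $A^*$ is cyclic;
\item $A$ has no eigenvalues.
\end{enumerate}
In particular, each such $x$ is a common cyclic vector for the adjoints of all the pure operators in $\mathcal A(S)$.
\end{theorem}

\begin{proof}
By Proposition \ref{embed}, Theorem \ref{criterion} applies to $A_\varphi=\varphi(S)$ for each of the sets $G=W_n$, $n\ge0$. The intersection of the resulting dense $G_\delta$ sets is a dense $G_\delta$. Let $x$ belong to it. Every $A\in\mathcal A(S)$ equals $\varphi(S)$ for some $n\geq0$ and some $\varphi\in H^\infty(W_n)$.

Suppose first that $\varphi$ is non-constant on each component of $W_n$. Then (1) and (2) hold by Theorem \ref{criterion}. If $Ah=\lambda h$, then $(\varphi-\lambda)Jh=0$. The zero set of $\varphi-\lambda$ is countable, hence $\nu$-null, so $Jh=0$ and $h=0$. Thus (3) holds as well.

Suppose next that $\varphi$ equals a constant $\lambda$ on a component $D$. The idempotent $1_D(S)$ is non-zero. For $n=0$ this is because the calculus is isometric. For $n\geq1$ it follows from the spectral mapping theorem, since $D$ meets $\sigma(S)$. The range of $1_D(S)$ is invariant under $S$, and $S$ has no eigenvalues, so this range is infinite dimensional. It is contained in $\ker(A-\lambda)$, so (3) fails. Moreover, the closure of the range of $A^*-\bar\lambda$ has infinite codimension, whereas this codimension is at most one when $A^*$ is cyclic. So (1) and (2) fail too.

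Finally, every $A\in\mathcal A(S)$ is subnormal, so it satisfies (3) if it is pure.
\end{proof}

The usual commutation argument (compare \cite{GS}) gives a subspace of common cyclic vectors.

\begin{corollary}
If $S$ is a pure subnormal operator, then there is a dense $S^*$-invariant linear subspace whose non-zero elements are all cyclic for $A^*$, for every pure $A\in\mathcal A(S)$.
\end{corollary}

\begin{proof}
Take $x$ as in Theorem \ref{main}. The subspace $\{p(S^*)x:p\text{ a polynomial}\}$ is dense and invariant under $S^*$. If $p\ne0$, then $p(S^*)$ has dense range because $S$ has no eigenvalues. It commutes with $A^*$, so it maps cyclic vectors for $A^*$ to cyclic vectors for $A^*$.
\end{proof}

The next example extends Wogen's theorem to infinitely many symbols chosen independently of one another.

\begin{example}
There is a dense $G_\delta$ set of vectors in $H^2\oplus H^2\oplus\cdots$ each of which is cyclic for $\bigoplus_iM_{\varphi_i}^*$, for every bounded sequence $(\varphi_i)$ of non-constant functions in $H^\infty(\D)$.
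\end{example}

\begin{proof}
The operator $S=\bigoplus_{i\ge1}2^{-i}(I+\frac18M_z)$ is pure and subnormal. Its spectrum consists of $0$ and a sequence of disjoint closed disks, and has connected complement. By Runge's theorem, the projection onto each summand belongs to $P^\infty(S)$. Hence so does every finite direct sum of polynomials in $M_z$. Taking Fej\'er means and then partial sums, both of which converge boundedly and strongly, we see that $\bigoplus_iM_{\varphi_i}\in P^\infty(S)$. This operator has no eigenvalues, so Theorem \ref{main} applies.
\end{proof}

We finish with the answer to Question \ref{q3}.

\begin{example}
Let $S=M_z\otimes I$ on $H=H^2\otimes\ell^2$ be the shift of infinite multiplicity. For every $x\in H$ there is a pure isometry $A$ commuting with $S$ such that $x$ is not cyclic for $A^*$.
\end{example}

\begin{proof}
Write $x=\sum_{n\ge0}z^n\otimes x_n$. Choose inductively an orthonormal sequence $(e_n)_{n\ge0}$ in $\ell^2$ with $e_n\perp x_n$. Let $U$ be the isometry that sends $e_n$ to $e_{n+1}$ and fixes the vectors orthogonal to all the $e_n$. Then $A=M_z\otimes U$ is an isometry, hence subnormal, and it commutes with $S$. It is pure because $\bigcap_nA^nH=\{0\}$. For every $n\ge0$,
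$$
\langle1\otimes e_0,A^{*n}x\rangle=\langle z^n\otimes e_n,x\rangle=\langle e_n,x_n\rangle=0.
$$
So $x$ is not cyclic for $A^*$.
\end{proof}

\section{Open Questions}

\setcounter{question}{0}

Let $R^\infty(S)$ be the weak$^*$ closure of the rational functions of $S$ with poles off $\sigma(S)$. It lies between $\mathcal A(S)$ and the commutant. When $\sigma(S)$ has empty interior, its elements need not come from analytic functions on an open set, and Proposition \ref{oneone} does not apply.

\begin{question}
If $S$ is a pure subnormal operator, do the adjoints of the pure operators in $R^\infty(S)$ have a common cyclic vector?
\end{question}

Theorem \ref{criterion} gives common convex-cyclic vectors only for symbols that stay away from $\overline{\D}\cup[0,\infty)$. A negative point mass at $2$ shows that Proposition \ref{moments} fails if the half-line is not removed. However, by \cite[Section 6]{BBF}, the operator $M_\varphi^*$ is convex-cyclic on $H^2$ whenever $\varphi$ is non-constant and $\|\varphi\|_\infty>1$.

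\begin{question}
Do all of these operators have a common convex-cyclic vector?
\end{question}

The construction of $J$ relies on the normal extension. The Riesz calculus is also available for \emph{hyponormal} operators, that is, those with $T^*T\ge TT^*$.

\begin{question}
Let $T$ be a pure hyponormal operator. Is there one vector that is cyclic for $\varphi(T)^*$ for every $\varphi$ that is analytic and locally non-constant near $\sigma(T)$?
\end{question}

\end{document}
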